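\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bdry}{\partial}
\newcommand{\s}{\vskip.1in}
\newcommand{\n}{\noindent}
\newcommand{\be}{\begin{enumerate}}
\newcommand{\ee}{\end{enumerate}}

\begin{document}

\title[Tight contact structures from pairs of ribbons]{Tight contact
structures on branched double covers from pairs of Legendrian ribbons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a criterion for the double cover of the 4-ball, branched along a
possibly nonorientable spanning surface, to be a Stein domain. We verify it
for a large class of semi-adequate state surfaces. The branched double covers
of the corresponding links carry tight contact structures with nonzero
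contact invariant.
\end{abstract}

\maketitle

This paper constructs contact structures with nonzero contact invariant on a
family of closed 3-manifolds defined by link diagrams. The invariant is that
of Ozsv\'ath and Szab\'o~\cite{OS1}, which Honda, Kazez and
Mati\'c~\cite{HKM2} extended to manifolds with convex boundary. The reader is
assumed to know front projections and the basic theory of Weinstein domains
(cf.~\cite{CE}).

A central problem of the subject is to decide which closed oriented
irreducible 3-manifolds carry a positive tight contact structure. One exists
if $b_1>0$ \cite{Ga,ET} or if the manifold is toroidal \cite{Co,HKM1}. Etnyre
and Honda~\cite{EH} found the first manifold with none, and Lisca and
Stipsicz~\cite{LS} settled the Seifert fibered case. Hyperbolic rational
homology spheres remain. For these only particular families have been
treated, such as negative surgeries on knots~\cite{LWZ}.

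Let $\Sigma(L)$ be the double cover of $S^3$ branched along a link $L$. If $F$
is a spanning surface for $L$, then $\Sigma(L)$ bounds the double cover $W(F)$
of $B^4$ branched along a pushed-in copy of $F$. When $F$ is quasipositive,
$W(F)$ is Stein \cite{LP}; this applies to positive links by \cite{Ru}. That
argument makes $F$ into a complex curve, and so requires $F$ to be orientable.
Our surfaces need not be.

Smoothing every crossing of a connected diagram $D\subset S^2$ in the
$A$-direction gives a family of disjoint {\em state circles}, together with
one {\em arc} for each crossing. The diagram is {\em $A$-adequate} if no arc
joins a circle to itself. The {\em state surface} $F_A$ has a disk for each
circle and a half-twisted band for each arc (cf.~\cite{FKP}). Place $\infty$
in the complement of the circles and arcs. The {\em depth} of a circle is then
the number of circles which enclose it. Two arcs inside a circle $v$ form a
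{\em linked pair at $v$} if they join $v$ to one and the same circle, and
their endpoints on $v$ separate the endpoints of two arcs outside $v$. We call
$D$ {\em centered} if $\infty$ can be chosen so that linked pairs occur only
at circles of depth zero.

Our main theorem is:

\begin{thm}\label{thm: main}
Let $D$ be a connected, centered, $A$-adequate diagram of a link $L$. Then
$W(F_A)$ admits a Stein structure. In particular, $\Sigma(L)$ carries a tight
contact structure with nonzero contact invariant.
\end{thm}

Alternating diagrams are centered, since each of their state circles has arcs
on only one side. So are diagrams in which no two arcs join the same two
circles. So is {\em every} $A$-adequate diagram without five concentric state
circles. Indeed, the tree dual to the circles then has diameter at most four,
and if $\infty$ lies in a central region, no circle of positive depth has an
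arc inside it.

Theorem~\ref{thm: main} is a partial result. It does not settle the existence
problem for hyperbolic manifolds, and we do not know whether it holds for all
$A$-adequate diagrams. Example~4 shows where our method stops.

The proof treats the two sheets of $W(F)$ differently. We twist $F$ along a
system of arcs, in opposite directions in the two sheets, so as to obtain two
ribbons of Legendrian graphs. The two sheets are then joined by Avdek's
Liouville connect sum~\cite{Av}, which he already applied to covers branched
along the boundary of a single ribbon.

Section~\ref{section: prelim} proves this criterion. The two surfaces are
defined in Section~\ref{section: defn}, and Section~\ref{section: realization}
shows that they are ribbons. Section~\ref{section: properties} gives
consequences for Heegaard Floer homology, and Section~\ref{section: examples}
contains examples.

\section{Contact structure preliminaries}\label{section: prelim}

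We use the contact structure $\xi=\ker(dz-y\,dx)$ on $\R^3\subset S^3$. A
Legendrian graph has a thin surface neighborhood which is tangent to $\xi$
along the graph and on which a contact form restricts to a Liouville form. We
call any surface smoothly isotopic to such a neighborhood a {\em ribbon}. The
rotation $(x,y,z)\mapsto(x,-y,-z)$ reverses the coorientation of $\xi$, so a
connected ribbon can be realized with either orientation.

\s\n{\bf Interlude on conventions.} Diagrams are drawn in the $xz$-plane and
viewed from $y=-\infty$. At a crossing of a front, the strand of smaller slope
is in front. At a left cusp the lower branch is in front, and at a right cusp
the upper branch is. Right-handed twists are positive. The $A$-smoothing of a
positive crossing is its oriented smoothing. Thus every band of $F_A$ has one
negative half twist, and the state surface of the positive Hopf link is an
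annulus with framing $-1$.

\subsection{A criterion for being Stein}

Let $F\subset S^3$ be a compact connected surface with boundary. Let $c$ be a
family of disjoint properly embedded arcs in $F$, and let $\varepsilon$ assign
a sign to each arc. Write $F(\varepsilon)$ for the surface obtained by cutting
$F$ along each arc and inserting a half twist of the assigned sign.

\begin{prop}\label{prop: criterion}
If $F(\varepsilon)$ and $F(-\varepsilon)$ are both ribbons, then $W(F)$ admits
a Stein structure.
\end{prop}

We use the following case of \cite[Theorem~1.8]{Av}. Let $(R,\beta)$ be a
2-dimensional Liouville domain. Suppose it is embedded in the boundaries of
two copies of the standard $B^4$ so that contact forms pull back to $\beta$,
and let $j_1,j_2:R\times[-1,1]\to S^3$ be oriented bicollars of the
embeddings. Then the 4-manifold obtained by attaching a handle $R\times D^2$
which identifies $j_1(p,t)$ with $j_2(p,-t)$ is Weinstein. It is therefore
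Stein, by Eliashberg's theorem \cite{CE}.

The choice of $\beta$ is immaterial. Any two Liouville forms $\beta,\beta'$ on
an oriented surface are linearly homotopic. Hence there is an embedding
$\psi:R\to R$, isotopic to the identity, with $\psi^*\beta'=a\beta+df$ for a
constant $a>0$, and the Liouville flow makes $a$ and $f$ as small as we like.
The form $dt+\beta'$ then pulls back to $a\beta$ under
$p\mapsto(\psi(p),-f(p))$, and we can rescale the contact form.

\begin{proof}[Proof of Proposition~\ref{prop: criterion}]
Let $N\subset S^3$ be the normal $[-1,1]$-bundle of $F$ and let
$\iota:N\to N$ be multiplication by $-1$ in the fibers. Cutting $B^4$ along
the trace of the isotopy which pushes $F$ in, we see that $W(F)$ consists of
two copies of $B^4$ glued along $N$ by $\iota$ (cf.~\cite{GL,AK}).

Shrink $F$ slightly into the interior of $N$. Near each arc of $c$, identify
$N$ with $[-1,1]^3$ so that $F=\{t=0,\ |s|\leq\frac12\}$ in coordinates
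$(u,s,t)$, the arc is $F\cap\{u=0\}$, and $\iota(u,s,t)=(u,s,-t)$. Let
$\phi(u)$ increase from $0$ to $\pi$ and be constant near $u=\pm1$. Choosing
the sign of $t$ suitably, we may take $F(\pm\varepsilon)$ to be
$$\{(u,\ s\cos\phi(u),\ \pm s\sin\phi(u)) : |s|\leq \tfrac12\}$$
in this box. Thus $\iota(F(\varepsilon))=F(-\varepsilon)$, and $N$ is a
regular neighborhood of $R=F(\varepsilon)$.

Orient $R$ and, after rounding corners, let $j_1:R\times[-1,1]\to N$ be an
orientation-preserving identification. Since $\iota$ reverses orientation,
$j_2(p,t)=\iota(j_1(p,-t))$ is an oriented bicollar of $F(-\varepsilon)$. The
gluing map $\iota$ identifies $j_1(p,t)$ with $j_2(p,-t)$. Isotop the two
surfaces, each in its own copy of $S^3$, to ribbons of Legendrian graphs with
the prescribed orientations. Avdek's theorem now applies.
\end{proof}

\subsection{Front surfaces}

A {\em flat surface} consists of rectangles parallel to the $xz$-plane and of
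bands attached to their left and right sides. Each band is obtained from a
nowhere vertical curve by thickening in the $z$-direction. The {\em chord} of
a rectangle is its vertical midline. All isotopies of such surfaces are
understood to carry the chords along.

A {\em front surface} is a flat surface obtained from the front of a
Legendrian graph by replacing each vertex by a small rectangle and thickening
the edges vertically. Any diagram of rectangles and nowhere vertical arcs,
whose crossings and cusps follow the rules above, describes a front surface.

\begin{lemma}\label{lemma: ribbon}
Insert a positive half twist along every chord of a front surface, and a
negative half twist in every band. The result is a ribbon.
\end{lemma}

\begin{proof}
Near a vertex, we may take the edges to be $x\mapsto(x,mx,mx^2/2)$, for
$x\geq0$ or for $x\leq0$, with small values of $m$ which are distinct on each
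side. The ribbon consists of a nearly horizontal rectangle over
$|x|\leq\delta$, with bands attached along $x=\pm\delta$. Rotate each plane
$\{x=\mbox{const}\}$ about the $x$-axis through an angle $\psi(x)$. Here
$\psi$ vanishes for $|x|\geq2\delta$ and at $0$, equals $\pm\pi/2$ at
$x=\pm\delta$, and is monotone in between.

On each side the edges remain ordered in height by $m$, so no crossings are
created. The rectangle now has vertical ends and, since $\psi$ increases by
$\pi$ along it, one positive half twist. Since $\psi$ decreases on
$[-2\delta,-\delta]$ and on $[\delta,2\delta]$, each end of each band acquires
a negative quarter twist. Along the rest of an edge the contact framing does
not twist relative to $\bdry_z$, because $\bdry_z$ is transverse to $\xi$.
\end{proof}

\section{Definition of the two surfaces}\label{section: defn}

Fix a diagram as in Theorem~\ref{thm: main}, with $\infty$ chosen as in the
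definition of a centered diagram. The {\em children} of a circle $v$ are the
circles immediately inside it, and $v$ is their {\em parent}.

A {\em network} is a rectangle containing disjoint smaller rectangles, called
{\em boxes}, and disjoint horizontal segments. Each segment runs from the left
wall or the right side of a box to the left side of a box or the right wall,
and otherwise avoids the boxes. We require that no segment join the two walls.
Similar pictures, under the name of Mondrian diagrams, were used by
Ng~\cite{Ng} and K\'alm\'an~\cite{Ka} to construct Legendrian representatives
of alternating and adequate links.

\begin{lemma}\label{lemma: network}
After a planar isotopy, the state circles are rectangles and all arcs end on
their vertical sides. Moreover:
\be
\item The circles of depth zero and the arcs between them form a network. Up
to sliding endpoints along the walls, so do the children of any circle $v$
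together with the arcs in the region between them and $v$.
\item If $v$ has positive depth, no child of $v$ is joined to both the left
and the right side of $v$.
\ee
\end{lemma}

\begin{proof}
Enclose the diagram in a large rectangle and work inwards. Suppose that $v$ is
this rectangle or a state circle which has already been made rectangular.
Contract its left and right sides to vertices $s$ and $t$, and contract each
of its children to a vertex. The top and bottom of $v$ and the arcs form a
plane graph. By adequacy the graph has no loops, and no arc joins $s$ to $t$.

Add auxiliary edges to make the graph connected. Then put an auxiliary vertex
in each bounded face and join it to every corner of that face. Every face is
now bounded by a simple cycle, so the graph is 2-connected. By \cite{LEC} it
has an acyclic orientation with unique source $s$ and unique sink $t$. By
\cite{RT,TT}, a plane graph with such an orientation, and with $s,t$ on its
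outer face, can be redrawn with the same embedding so that the vertices are
vertical segments and the edges are horizontal segments directed to the right.
(Multiple edges may be subdivided after they have been oriented.) Erase the
auxiliary edges and vertices, and thicken the remaining vertices to boxes.
This gives (1).

For a child $w$ we have so far prescribed only the sides on which the arcs
outside $w$ end. Their endpoints divide $w$ into intervals. Choose the top and
bottom of $w$ to be very short and immediately adjacent to such endpoints, if
there are any. Then arcs inside $w$ which end in the same interval end on the
same side. If $w$ has positive depth, it has no linked pair, so all arcs from
$w$ to a given child of $w$ end in one interval. This gives (2).
\end{proof}

Place the disk bounded by a circle of depth $d$ in the plane $y=-d$, and
attach an untwisted band for each arc. A band which joins the left side of $v$
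to a child leaves $v$ towards the left, folds towards the viewer, and then
runs to the right in front of $v$. Bands on the right side behave
symmetrically. This is a flat surface $S$, and $F_A$ is obtained from $S$ by
inserting a negative half twist in every band.

Give each circle a {\em type}, as follows:
\be
\item A circle of depth zero has type 1.
\item A circle of depth one has type 2.
\item A deeper circle has type 1 if it is joined to the left side of its
parent, and type 2 otherwise.
\ee
For $i=1,2$, let $S_i$ be obtained from $S$ by inserting a negative {\em full}
twist along the chord of every circle of type $i$.

\section{Legendrian realization}\label{section: realization}

\begin{thm}\label{thm: realization}
Both $S_1$ and $S_2$ are isotopic to front surfaces.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm: main}, given
Theorem~\ref{thm: realization}]
Let $\varepsilon$ be $-1$ on the chords of type 1 and $+1$ on those of type 2.
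The operation of Lemma~\ref{lemma: ribbon} turns $S_1$ into
$F_A(\varepsilon)$ and $S_2$ into $F_A(-\varepsilon)$. Both are therefore
ribbons, and $W(F_A)$ is Stein by Proposition~\ref{prop: criterion}. A Stein
fillable contact structure has nonzero contact invariant and is tight
\cite{OS1}.
\end{proof}

The rest of this section proves Theorem~\ref{thm: realization}, by induction
from the innermost circles outwards.

\subsection{Tangles}

A {\em tangle} is a surface with chords in a slab $\{x_0\leq x\leq x_1\}$
which meets each wall in vertical segments lying in $\{y=0\}$. We write $TU$
for $T$ followed on the right by $U$, and $T\otimes U$ for $T$ placed above
$U$. A tangle is {\em Legendrian} if it is isotopic, relative to the walls, to
a piece of a front surface whose edges are horizontal at the walls. This
property is preserved by both operations.

A {\em bundle} is a possibly empty family of consecutive parallel bands. Let
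$\theta_X$ be the positive full twist of a bundle $X$, regarded as a single
wide band. We omit the subscript when all bands are twisted. Rotating a tangle
once about the $x$-axis shows that $\theta T=T\theta$.

Translation in $z$ preserves $\xi$. Hence a Legendrian tangle without
rectangles remains Legendrian when its bands are replaced by bundles. It is
therefore enough to check the next lemma for single bands.

\begin{lemma}\label{lemma: basic}
The following tangles are Legendrian:
\be
\item a positive braid of untwisted bands;
\item $\theta_X^{-1}$;
\item a negative crossing of two bundles, together with a negative full twist
on either one of them;
\item the tangles
$(\theta_{X\otimes Q}^{-1}\otimes1_Y)\,\theta\,
(1_X\otimes\theta_{Q\otimes Y}^{-1})$ and
$(1_Y\otimes\theta_{Q\otimes X}^{-1})\,\theta\,
(\theta_{Y\otimes Q}^{-1}\otimes1_X)$.
\ee
\end{lemma}

\begin{proof}
The first is a front without cusps, and the second is a zigzag. For (3), keep
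one strand horizontal and let the other be a zigzag whose middle segment
crosses it. The zigzag may go up or down. At the crossing the strands run in
opposite directions, so the crossing is negative.

For (4), use $\Delta^2=\sigma_1^2\sigma_2\sigma_1^2\sigma_2$, the braid form
of the lantern relation. The first tangle has underlying braid
$$\sigma_1^{-2}\Delta^2\sigma_2^{-2}=\sigma_2\sigma_1^2\sigma_2^{-1},$$
and the framings on $X,Q,Y$ are $0,-1,0$. Its only negative crossing involves
$Q$, so (1) and (3) apply. The second tangle is
$\sigma_1\sigma_2^2\sigma_1^{-1}$ with the same framings, and its negative
crossing also involves $Q$.
\end{proof}

Call a tangle $T$ {\em good} if $\theta T$ is Legendrian. A good tangle is
Legendrian by Lemma~\ref{lemma: basic}(2). The empty tangle is good.

\begin{lemma}\label{lemma: good}
The following hold:
\be
\item The composite of a good tangle and a Legendrian tangle, in either order,
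is good.
\item Suppose $T$ and $U$ are good, the right ends of $T$ are $X\otimes Q$,
and the left ends of $U$ are $Q\otimes Y$. Then
$(T\otimes1_Y)(1_X\otimes U)$ is good. The same is true with the vertical
order reversed.
\item If $T$ and $U$ are good, so is $T\otimes U$.
\ee
\end{lemma}

\begin{proof}
Statement (1) follows from $\theta T=T\theta$. For (2), write
\begin{multline*}
\theta(T\otimes1_Y)(1_X\otimes U)\\
=(T\theta\otimes1_Y)\,
\bigl[(\theta_{X\otimes Q}^{-1}\otimes1_Y)\,\theta\,
(1_X\otimes\theta_{Q\otimes Y}^{-1})\bigr]\,(1_X\otimes\theta U)
\end{multline*}
and apply Lemma~\ref{lemma: basic}(4). The reversed order uses the second
tangle listed there. Statement (3) is the case $Q=\emptyset$.
\end{proof}

\begin{lemma}\label{lemma: sweep}
Fill the boxes of a network with Legendrian tangles, and thicken its segments
to bands. Suppose that every box joined to the left wall is good, or that
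every box joined to the right wall is good. Then the resulting tangle is good.
\end{lemma}

\begin{proof}
The contactomorphism $(x,y,z)\mapsto(-x,-y,z)$ exchanges the two cases, so we
treat the first. We may assume that the boxes have disjoint $x$-ranges. Sweep
from left to right. At each stage, the $z$-ranges of the boxes already passed
form a union of disjoint intervals, which define horizontal {\em strips}.
Outside the strips there are only {\em bare} bands, namely those which start
on the left wall and have not yet reached a box. We prove inductively that the
tangle in each strip is good.

Let $w$ be the next box. Suppose first that no bare band ends on $w$. The
strips which meet the $z$-range of $w$ together form a good tangle, by
Lemma~\ref{lemma: good}(3). The new strip is this tangle followed by a
Legendrian one, and is good by Lemma~\ref{lemma: good}(1).

Suppose next that some bare band ends on $w$. Then $w$ is good, and its
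$z$-range is not contained in a strip. Compose $w$ with all the strips and
bare bands contained in its $z$-range. The result is good by
Lemma~\ref{lemma: good}(1). At most two further strips meet this range, one
overlapping its top and one its bottom. Adjoin them one at a time, using
Lemma~\ref{lemma: good}(2).

No band joins the two walls, so no bare band is left at the end of the sweep.
Lemma~\ref{lemma: good}(3) completes the proof.
\end{proof}

\subsection{Enclosing a tangle in a state circle}

Consider the rectangle of a state circle $v$. Its {\em outer} bands run
horizontally away from it. Its {\em inner} bands fold towards the viewer and
are joined to the ends of a tangle $T$ which lies in front of the rectangle.
Outer and inner bands may be interleaved arbitrarily along each side. Together
these form a tangle $B_0(T)$, whose ends are the outer bands. Let $B_1(T)$ be
obtained from $B_0(T)$ by inserting a negative full twist along the chord of
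$v$.

\begin{lemma}\label{lemma: block}
The following hold:
\be
\item If $T$ is good, then $B_0(T)$ is Legendrian.
\item If $T$ is Legendrian, then $B_1(T)$ is Legendrian.
\item If $T$ is good, then $B_1(T)$ is good.
\ee
\end{lemma}

\begin{proof}
We first put $B_0(T)$ in a convenient position. Slide $T$ down, keeping it in
front, until it lies below the rectangle and the outer bands. On the left,
each inner band now has a cusp. Its lower branch is in front and descends to
$T$, passing in front of every band it meets. This part of the diagram obeys
the rules for a front.

On the right, slide the folds down in front of the outer bands as well. The
bands leaving the rectangle then form a braid $\rho$ in which the inner bands
descend in front of the outer ones. Hence $\rho$ is positive. After $\rho$,
the outer bands form a bundle $O$, and the inner bands form a bundle $I$ below
it. The bundle $I$ folds back and returns to $T$ along its lower branch.

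At this fold the lower branch is in front, whereas at a Legendrian right cusp
it is behind. The two kinds of fold are a planar U-turn with opposite half
twists, so they differ by a full twist of $I$. To find the sign, take a single
inner band and let $T$ be trivial. Our fold then gives an untwisted annulus,
while the Legendrian cusp gives the framing $-1$ of the standard Legendrian
unknot. Thus our fold is a Legendrian cusp together with $\theta_I$.

A negative full twist along the chord can be pushed onto the right ends of the
rectangle and then past $\rho$. It follows that $B_k(T)$, for $k=0,1$, is made
of $T$, of Legendrian pieces, and of the tangle
$$P_k=\theta_{O\otimes I}^{-k}\,(1_O\otimes\theta_I),$$
which lies between $\rho$ and a Legendrian right cusp of $I$.

For (1), we have $P_0=1_O\otimes\theta_I$. Slide this twist around the cusp
onto $T$. It replaces $T$ by $T\theta$, which is Legendrian.

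The tangle $P_1$ consists of two negative crossings of $O$ and $I$, together
with $\theta_O^{-1}$. At the second crossing $I$ descends behind $O$, just
before its cusp. Raise the cusp, keeping it behind $O$, until it lies above
$O$. The second crossing disappears. In its place, the returning branch of $I$
runs down and to the left behind $O$. This branch has positive slope and $O$
is horizontal, so the new crossing is allowed in a front. What remains of
$P_1$ is one negative crossing together with $\theta_O^{-1}$. It is Legendrian
by Lemma~\ref{lemma: basic}(3), which proves (2).

For (3), consider $B_1(T)\theta$. The extra twist cancels $\theta_O^{-1}$.
Write $T=(T\theta)\theta^{-1}$, and slide the last factor back along $I$ to
the first crossing. Treat the second crossing as before. We are left with the
Legendrian tangle $T\theta$ and with one negative crossing together with
$\theta_I^{-1}$. Lemma~\ref{lemma: basic}(3) applies again.
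\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: realization}]
Fix $i\in\{1,2\}$. For a state circle $v$, let $T_v$ be the tangle formed by
the part of $S_i$ inside $v$. Set $B_v=B_1(T_v)$ if $v$ has type $i$, and
$B_v=B_0(T_v)$ otherwise. By Lemma~\ref{lemma: network}, $T_v$ is a network
whose boxes are filled with the tangles $B_w$ of the children $w$ of $v$.

We claim that, for $v$ of positive depth, $B_v$ is Legendrian, and is good if
$v$ has type $i$. Assume this for the children of $v$. Those joined to the
left side of $v$ have type 1. Those joined to the right side have type 2, by
Lemma~\ref{lemma: network}(2). For either value of $i$,
Lemma~\ref{lemma: sweep} therefore shows that $T_v$ is good. The claim follows
from parts (1) and (3) of Lemma~\ref{lemma: block}.

Now let $v$ have depth zero. Then $v$ has type 1 and its children have type 2.
If $i=1$, then $T_v$ is Legendrian by the claim, and $B_v=B_1(T_v)$ is
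Legendrian by Lemma~\ref{lemma: block}(2). If $i=2$, then every box of $T_v$
is good. Hence $T_v$ is good, and $B_v=B_0(T_v)$ is Legendrian by
Lemma~\ref{lemma: block}(1).

Thus $S_i$ is a network filled with Legendrian tangles, and is isotopic to a
front surface.
\end{proof}

\section{Properties of the branched double covers}\label{section: properties}

An {\em L-space} is a rational homology sphere $Y$ for which
$\widehat{HF}(Y;\Z)$ is free of rank $|H_1(Y;\Z)|$. The manifold $W(F)$ is
built from a 4-ball and 2-handles \cite{AK}, and its intersection form is the
Gordon--Litherland form on $H_1(F)$ \cite{GL}. We call $F$ {\em definite} if
this form is.

\begin{cor}\label{cor: definite}
Let $D$ be as in Theorem~\ref{thm: main}. If $\Sigma(L)$ is an L-space, then
$F_A$ is negative definite. If, in addition, the mirror image of $D$ is
centered and $A$-adequate, then $L$ is alternating.
\end{cor}

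\begin{proof}
A symplectic filling of an L-space has $b_2^+=0$ \cite[Theorem~1.4]{OS2}. The
form of $W(F_A)$ is nondegenerate because its boundary is a rational homology
sphere. This proves the first assertion. Under the additional hypothesis, $L$
also bounds a positive definite surface. It is nonsplit, since
$b_1(\Sigma(L))=0$. By Greene's theorem \cite{Gr}, a nonsplit link which
bounds definite surfaces of both signs is alternating.
\end{proof}

For strongly quasipositive links and their Seifert surfaces, the analog of the
first assertion is due to Boileau, Boyer and Gordon~\cite{BBG}.

\begin{cor}\label{cor: two}
Let $D$ be as in Theorem~\ref{thm: main}, and suppose that no orientation of
$L$ makes $D$ a positive diagram. Then $\Sigma(L)$ carries two Stein fillable
contact structures with linearly independent contact invariants. In
particular, $\Sigma(L)$ is not an integer homology sphere L-space.
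\end{cor}

\begin{proof}
If $F_A$ were orientable, the boundary orientation would make every
$A$-smoothing the oriented one, and so every crossing positive. Hence $F_A$
contains a one-sided curve. Such a curve has odd square in the
Gordon--Litherland form. A Stein structure $J$ on $W(F_A)$ therefore has
$c_1(J)\neq0$. Since $H^2(W(F_A))$ is torsion-free, $J$ and $-J$ induce
different Spin$^c$-structures. By Plamenevskaya~\cite{Pl}, the cobordism map
to $HF^+(-S^3)$ in either of these Spin$^c$-structures sends the corresponding
contact class to a generator and the other contact class to zero. The two
classes are thus independent.
\end{proof}

\section{Examples}\label{section: examples}

\n{\bf Example 1:} The left-handed trefoil. Its state consists of three
circles joined in a triangle, and $F_A$ is a M\"obius band with three negative
half twists. In the network, exactly one of the boxes has arcs on both sides.
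The two ribbons are unknotted annuli with framings $-2$ and $-1$, and $W(F_A)$
is the disk bundle over $S^2$ with Euler number $-3$.

\s\n{\bf Example 2:} The closure of $(\sigma_1\sigma_2)^5$. There are three
state circles, so Theorem~\ref{thm: main} applies. The branched double cover
is the Poincar\'e sphere $\Sigma(2,3,5)$. With the opposite orientation it has
no positive tight contact structure \cite{EH}. Hence the orientation in
Theorem~\ref{thm: main} cannot be reversed.

\s\n{\bf Example 3:} A nonorientable surface which is not definite. Take the
state of the closure of $(\sigma_1\sigma_2)^7$, and insert a small circle in
the middle of the last arc. This is the $A$-state of an $A$-adequate diagram
with four state circles. Its state surface is nonorientable, since the new
circle lies on a cycle of length three. It contains the fiber of the
$(3,6)$-torus link, whose form is degenerate, as a homologically injective
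subsurface. The branched double cover is therefore Stein fillable and, by
Corollary~\ref{cor: definite}, is not an L-space.

\s\n{\bf Example 4:} A limit of the method. In a diagram which is not centered
there may be three nested circles $u,v,w$, with a Hopf band running through
the chords of $u$ and $v$, plumbed to a second one running through the chords
of $v$ and $w$. Their union is the fiber of a trefoil. For one of the two ways
in which their cores can cross in the disk of $v$, it contains a third unknot
of framing $-1$, which meets only the chords of $u$ and $w$. By Bennequin's
inequality, a homologically essential unknot on a ribbon has framing at most
$-1$. If $F_A(\varepsilon)$ and $F_A(-\varepsilon)$ were both ribbons, we
would have
$$\varepsilon_u+\varepsilon_v=\varepsilon_v+\varepsilon_w
=\varepsilon_u+\varepsilon_w=0,$$
which is impossible. So no choice of signs on these chords works. This does
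not show that $W(F_A)$ fails to be Stein.

\end{document}
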